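# A Kagomé Supersolid at Large Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nearest-neighbor XXZ model on the Kagomé lattice, with ferromagnetic transverse and antiferromagnetic longitudinal exchange, has a supersolid ground state. The result holds for weak transverse exchange, over nearly the whole mean field supersolid range of fields, at every sufficiently large finite spin. Zero-point motion selects $\sqrt3\times\sqrt3$ order from exponentially many classical ground states. We also prove that, at large spin, every site carries off-diagonal long-range order throughout the mean field superfluid and supersolid regions. This includes zero field, where the spin-wave correction diverges.

## Introduction

A lattice supersolid has two kinds of long-range order. Its density breaks translation symmetry, and its one-particle density matrix does not decay. In the spin language of Matsuda and Tsuneto and of Liu and Fisher [1], these are longitudinal and transverse magnetic order. Murthy, Arovas and Auerbach (MAA) [2] studied this problem on frustrated lattices by expanding in $1/S$. With their mean field parameters, and energies divided by $S$, the Hamiltonian is

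$$
H=\frac1S\sum_{\langle ij\rangle}\big[S^z_iS^z_j-\Delta(S^x_iS^x_j+S^y_iS^y_j)\big]-h\sum_iS^z_i,\qquad \Delta>0. \tag{1}
$$

MAA found mean field supersolids on the triangular and Kagomé lattices. On the Kagomé lattice they compared two periodic patterns numerically and found that spin waves favor the $\sqrt3\times\sqrt3$ one. Their correction to the ordered moment diverged as $h\to0$, and they asked whether fluctuations destroy the order.

Monte Carlo simulations at $S=\frac12$ later confirmed the triangular supersolid [3]. On the Kagomé lattice they found a superfluid and valence-bond solids, but no supersolid [4]. The classical rigorous methods for transverse order and for order by disorder [5] rest on reflection positivity, which is not available for (1). To our knowledge, no published result establishes a Kagomé supersolid in this model at any finite $S$. We do so here.

We work on a torus of $L\times L$ unit cells, with $L$ divisible by 3. The centers of the Kagomé hexagons form a triangular lattice $\mathbb T$. Its faces are the Kagomé triangles and its edges are the Kagomé sites. Give the three sublattices of $\mathbb T$ the colors $0,1,2$, and give a site $i$ the color $\nu(i)$ of the two vertices opposite to it. The $\sqrt3\times\sqrt3$ order parameter of a triangle $t$ is

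$$
M_t=\frac1{3S}\sum_{i\in t}e^{2\pi{\rm i}\nu(i)/3}S^z_i .
$$

**Theorem 1.** *Fix $0<\kappa_0<\frac12$ and $\zeta>0$. There is $\Delta_0>0$ with the following property. If $\Delta<\Delta_0$ and $\kappa_0\le|h|/(2\Delta)\le1-\kappa_0$, there are $c>0$, $S_0$ and $L_0$ such that, for $S\ge S_0$ and $L\ge L_0$, every ground state satisfies*

$$
{\rm Re}\,\langle M_tM_{t'}^\dagger\rangle\ge\tfrac49-\zeta,\qquad \langle S^+_iS^-_j\rangle\ge cS^2 \tag{2}
$$

*for all triangles $t,t'$ and all sites $i\ne j$.*

The value $\frac49$ corresponds to perfect up-up-down order. The mean field supersolid of [2] occupies $|h|<2\Delta+O(\Delta^2)$, so the theorem covers nearly all of it at small $\Delta$.

The second bound holds much more widely. Put $z_i=S_i^z/S$ and $s_i=\sqrt{1-z_i^2}$. The classical energy of a triangle, divided by $S$, is

$$
e(z_1,z_2,z_3)=\sum_{i<j}(z_iz_j-\Delta s_is_j)-\frac h2\sum_iz_i . \tag{3}
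$$

**Theorem 2.** *Suppose that no point of $\{\pm1\}^3$ minimizes $e$. Then there is $c>0$ such that, as $S\to\infty$,*

$$
S^{-2}\langle S^+_iS^-_j\rangle=\langle s_is_j\rangle+o(1)\ge c, \tag{4}
$$

*uniformly in large $L$, in $i\ne j$, and in the ground state.*

The hypothesis excludes only the closed mean field Mott lobes. It holds at $h=0$ for every $\Delta$, because $e(\cos\theta,-\cos\theta,0)<-1$ for small $\theta>0$.

Both theorems also apply to hard-core bosons with $2S$ orbitals per site and equal couplings between all orbitals of neighboring sites. By the Perron–Frobenius theorem, their ground states have spin $S$ on every site. The theorems do not cover $S=\frac12$, where [4] indicates that Theorem 1 fails.

The proof of solid order combines Dobrushin's translation of contour interiors with IMS localization and Agmon weights [6]. Other recent ground state arguments that use localization or exponential weights appear in [7]. The new step is an energy comparison accurate enough to resolve zero-point energies next to an arbitrary exterior state.

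The proof of Theorem 2 averages over the unpredictable paths of Benjamini, Pemantle and Peres [8], as was done for classical models in [9]. Its closest precedent is the proof of condensation for dilute hard spheres in [10]. That work also uses random routes, detours around bad regions, and a second moment controlled by encounters between routes.

Section I finds the classical ground states. Section II computes their zero-point energies and derives an inequality for the full Hamiltonian. Section III proves the theorems, and Section IV lists what remains open. A local energy estimate is proved in the Appendix.

## I. Mean Field Theory

Reversing $S^z$ lets us take $h>0$. Write $k=h/2=\kappa\Delta$ and $r=1-2\kappa$. Until Section III B, $\Delta$ is small, $\kappa\in[\kappa_0,1-\kappa_0]$, and the constants $c,C$ depend only on $\kappa_0$.

**Lemma 1.** *The minimizers of $e$ are the three permutations of a triple $(z_{\rm A},z_{\rm A},z_{\rm C})$, with*

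$$
z_{\rm A}=1-(1-\kappa)\Delta+O(\Delta^2),\qquad z_{\rm C}=-1+O(\Delta^3).
$$

*Proof.* Write $z_i+{\rm i}s_i=e^{{\rm i}\theta_i}$. We may minimize over all angles, since replacing each $s_i$ by $|s_i|$ does not raise $e$. With $P=\sum_ie^{{\rm i}\theta_i}$ and $\varpi=\prod_ie^{{\rm i}\theta_i}$,

$$
e=\tfrac{1-\Delta}4(|P|^2-3)+\tfrac{1+\Delta}2{\rm Re}(\varpi\bar P)-k\,{\rm Re}\,P .
$$

The $e^{{\rm i}\theta_i}$ are the roots of $x^3-Px^2+\varpi\bar Px-\varpi$. Where they are distinct, $(P,\varpi)$ are therefore local coordinates. Stationarity then says that $\varpi\bar P$ is real and $(1-\Delta)P+(1+\Delta)\varpi=2k$. Multiplying by $\bar\varpi$ shows that $\varpi$ is real, and hence so is $P$. With all $s_i\ge0$ this forces all $s_i=0$, contradicting distinctness. So a minimizer has two equal angles.

Let $z_1=z_2=z$. The optimal third spin is $(z_3,s_3)=(k-2z,\,2\Delta s)/\lambda(z)$, and the energy becomes

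$$
f(z)=z^2-\Delta s^2-2kz-\lambda(z),\qquad \lambda(z)=\sqrt{(2z-k)^2+4\Delta^2s^2}.
$$

As $\Delta\to0$, $f\to z^2-2|z|$ uniformly, so minimizers have $|z|>\frac12$. For $z>\frac12$ we have $f(-z)-f(z)\ge4kz-2k>0$. On $[\frac12,1]$,

$$
f'=2(1+\Delta)z-2k-2+O(\Delta^2),\qquad f''=2+O(\Delta).
$$

This gives a unique minimizer, with the stated expansion. ∎

A classical ground state thus has one C site in each triangle. These states correspond to dimer coverings of the honeycomb lattice, as on the $\frac13$ plateau [11]. The A sites form closed loops of even length. All loops are hexagons only in the three $\sqrt3\times\sqrt3$ states.

To second order in the angular deviations $u_1,u_2$ (A sites) and $u_3$ (C site), the excess energy of a triangle is

$$
Q(u_1,u_2)+\tfrac12\lambda u_3^2+Y(u_1+u_2)u_3. \tag{5}
$$

Here $\lambda=\lambda(z_{\rm A})=2+O(\Delta)$, and

$$
\begin{aligned}
\eta&=s_{\rm C}/s_{\rm A}=2\Delta/\lambda,\qquad Y=s_{\rm A}s_{\rm C}-\Delta z_{\rm A}z_{\rm C}=\Delta+O(\Delta^2),\\
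Q&=\tfrac12\Delta(1+\eta)(u_1^2+u_2^2)+(s_{\rm A}^2-\Delta z_{\rm A}^2)u_1u_2\\
&=\tfrac12\Delta\,(u_1^2+u_2^2+2ru_1u_2)\,(1+O(\Delta)).
\end{aligned}
$$

Since $|r|\le1-2\kappa_0$, the form (5) is at least $c\Delta|u|^2$. Note also that $s_{\rm C}\ge c\Delta^{3/2}$.

## II. Spin-Wave Theory

### A. Loop energies

The C sites are much stiffer than the A sites, so the loops nearly decouple. For a path or cycle $G$, define the oscillator Hamiltonian

$$
h_G=\tfrac12\sum_{\langle ij\rangle\in G}\big[-(\partial_i-\partial_j)^2+u_i^2+u_j^2+2ru_iu_j\big]
=\tfrac12(-\partial\cdot\mathsf B\partial+u\cdot\mathsf Au).
$$

The bottom of its spectrum is $E(G)=\frac12{\rm Tr}\,\mathsf O$, where $\mathsf O=(\mathsf A^{1/2}\mathsf B\mathsf A^{1/2})^{1/2}$. A cycle of $M$ bonds has $E(G)=M\omega_M$, where

$$
\omega_M=\frac1M\sum_{n=1}^M\omega\Big(\cos\frac{2\pi n}M\Big),\qquad \omega(x)=\sqrt{(1-x)(1+rx)} .
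$$

**Lemma 2.** *For even $M\ge8$, $\omega_6<\omega_8\le\omega_M$. A path with an odd number $M\ge7$ of bonds has $E(G)\ge M\omega_8-C$.*

*Proof.* With $r_\pm=(1\pm r)/2>0$,

$$
\omega(x)=(1-r_-x)\sqrt{1-\frac{r_+^2x^2}{(1-r_-x)^2}}=1-r_-x-\sum_{l\ge2}\beta_lx^l .
$$

Expanding the square root shows that all $\beta_l>0$ and that their sum is finite. For even $M$, therefore, $\omega_M=1-\sum_l\beta_l\,p_l(M)$, where $p_l(M)$ is the probability that a simple random walk lies in $M\mathbb Z$ after $l$ steps. By unimodality of the binomial distribution, $p_l(M)$ is nonincreasing in even $M$. Also $p_6(6)>p_6(8)$.

For the second claim, write $\mathsf B=\mathsf b^{\rm T}\mathsf b$ with one row per bond, and $\mathsf A=\mathsf a^{\rm T}\mathsf a$ with two rows per bond. Then $2E(G)$ is the trace norm of $\mathsf b\mathsf a^{\rm T}$. Closing the path adds one row and two columns of bounded norm, which changes the trace norm by at most $C$. ∎

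Set $g=(\omega_8-\omega_6)/4$, so that $g\ge c$. Choose an odd $M_0$ such that a path of $M_0$ bonds has energy at least $M_0(\omega_6+2g)$. Cut paths and sufficiently long cycles into such pieces, discarding fewer than $M_0$ bonds, and keep the other cycles whole. A path or even cycle with $M$ bonds then contains bond-disjoint pieces *of bounded size* whose energies sum to at least

$$
\begin{cases}M\omega_6&\text{for a hexagon},\\ M(\omega_6+g)&\text{for a longer cycle},\\ M(\omega_6+g)-C&\text{for a path}.\end{cases} \tag{6}
$$

### B. Exact form of the energy

Let $m=(m_i)$ label the $S^z$ basis. For a bond $b=\langle ij\rangle$, put $v=\delta_i-\delta_j$. The matrix element of $H$ between $m$ and $m+v$ is $-a_b(m)$, where

$$
a_b(m)=\frac\Delta{2S}\,\alpha(m_i)\,\alpha(m_j-1),\qquad \alpha(m)=\sqrt{(S-m)(S+m+1)} .
$$

Wave functions and amplitudes are extended by zero outside their ranges. Each sector of total $S^z$ has a unique, positive lowest state. Our observables preserve these sectors, so it suffices to treat a ground state $\psi\ge0$. Its energy $E_0$ is the minimum over all sectors.

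For a probability distribution $\rho$, the state $\sqrt\rho$ has energy

$$
\mathcal E(\rho)=\sum_t\langle\Phi_t\rangle_\rho+\sum_bI_b(\rho),\qquad
I_b(\rho)=\sum_ma_b(m)\big(\sqrt{\rho(m+v)}-\sqrt{\rho(m)}\big)^2 .
$$

Here $\Phi_t$ is the diagonal energy of $t$, including half the field term of each site, minus $\sum_{b\subset t}[a_b(m)+a_b(m-v)]$. Uniformly in $m$, $\Phi_t=Se+O(\sqrt S)$. Where the $s_i$ are bounded away from zero,

$$
\Phi_t=Se-\frac\Delta2\sum_{i<j}\Big(\frac{s_i}{s_j}+\frac{s_j}{s_i}\Big)+O(S^{-1}). \tag{7}
$$

Write ${\rm Hel}(\rho,\rho')=\sum(\sqrt\rho-\sqrt{\rho'})^2$. We need three elementary facts.

**(a)** The inequality $(x-y)^2\ge x^2(1-q)+y^2(1-1/q)$ gives, for every positive function $\varphi$,

$$
I_b(\rho)\ge\Big\langle a_b(m)\Big[1-\frac{\varphi(m+v)}{\varphi(m)}\Big]+a_b(m-v)\Big[1-\frac{\varphi(m-v)}{\varphi(m)}\Big]\Big\rangle_\rho .
$$

**(b)** The function $(\sqrt x-\sqrt y)^2$ is convex and homogeneous, hence subadditive. Thus Markov kernels do not increase ${\rm Hel}$, and summing out sites outside $b$ does not increase $I_b$. Since $\alpha$ is concave, adding independent centered noise to sites that stay away from $\pm S$ does not increase $I_b$ either.

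**(c)** Append variables $n$ with conditional law $P(n|m)$. For any shifts $v,v'$,

$$
\begin{aligned}
&\sum_n\Big(\sqrt{\rho(m+v)P(n+v'|m+v)}-\sqrt{\rho(m)P(n|m)}\Big)^2\\
&\quad=\big(\sqrt{\rho(m+v)}-\sqrt{\rho(m)}\big)^2+\sqrt{\rho(m)\rho(m+v)}\;{\rm Hel}\big(P(\cdot+v'|m+v),P(\cdot|m)\big).
\end{aligned}
$$

For a site regarded as type $\ell={\rm A}$ or ${\rm C}$, define

$$
u_i=\frac{m_i-Sz_\ell}{\sqrt S\,s_\ell}.
$$

From now on $o(1)$ refers to $S\to\infty$ at fixed $\Delta$, and $S$ is taken so large that these errors are below $\Delta^2$. On an AAC triangle with bounded $u$, (7) gives

$$
\Phi_t=\Phi_0+Q(u_1,u_2)+\tfrac12\lambda u_3^2+Y(u_1+u_2)u_3+o(1), \tag{8}
$$

where $\Phi_0$ is a constant. Suppose $\rho$ keeps $u$ bounded on a set of sites of bounded size containing $b$. Taking $\varphi=e^{-u\cdot\mathsf Wu/2}$ on that set in (a) gives

$$
I_b(\rho)\ge\tfrac12\Delta s_is_j\big\langle d\cdot\mathsf Wd-(d\cdot\mathsf Wu)^2\big\rangle_\rho-o(1),\qquad d=\frac{\delta_i}{s_i}-\frac{\delta_j}{s_j}, \tag{9}
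$$

with $s_i,s_j$ at their classical values. The first-order Taylor terms are negligible because $a_b(m)-a_b(m-v)=O(1)$.

### C. Ground state selection

Put $K=\Delta^{-7/8}$. Choose smooth nonnegative functions $\chi_{\rm A},\chi_{\rm C},\chi_0$ of $m_i$ whose squares sum to one. For $\ell={\rm A},{\rm C}$, we require $\chi_\ell=1$ when the corresponding $|u_i|\le K$, and $\chi_\ell>0$ exactly when $|u_i|<2K$. Their derivatives in $u_i$ are $O(1/K)$. Then

$$
a_b(m)\sum_\ell\big[\chi_\ell(m_i+1)-\chi_\ell(m_i)\big]^2\le\frac{C\Delta}{K^2s_{\rm C}}\le C\Delta^{5/4}, \tag{10}
$$

and likewise at the other end of $b$. Given $m$, label the sites independently, with probabilities $\chi_\ell(m_i)^2$. We use the following terms.

- A face of $\mathbb T$ is *regular* if its labels are A, A, C in some order.
- A vertex is a *star* if its six faces are regular and the six sites of its hexagon are labeled A.
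- A face is *ordered* if one of its vertices is a star. It takes the color of that vertex.
- A vertex is *ordered* if all six of its faces are ordered. Otherwise it is a *defect*.

Two adjacent ordered faces have the same color. Indeed, they have the same star if their common site is an A, and stars opposite to that site if it is a C. So ordered vertices inherit a color, which agrees on neighboring ordered vertices.

Let $N_\Gamma(m)$ be the expected number of defects in $\Gamma\subset\mathbb T$.

**Proposition 3.** *For every connected $\Gamma$ and every normalized $f\ge0$,*

$$
\langle f,(H-E_0)f\rangle\ge c\Delta\,\langle N_\Gamma\rangle_{f^2}-o(\Delta)\,|\Gamma|. \tag{11}
$$

*Here $o(\Delta)/\Delta\to0$ as $\Delta\to0$, uniformly in $\Gamma$, $f$, large $L$, and $S\ge S_0(\Delta)$.*

*Proof.* We localize the defects connected to $\Gamma$ and compare the state with one in which they have been removed.

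**1. Localization.** Start with $\Gamma^*=\Gamma$. Reveal the labels within distance 14 of $\Gamma^*$, add to $\Gamma^*$ all defects within distance 11, and repeat until nothing changes. If now $|\Gamma^*|\ge L/100$, add two crossing lattice lines through a fixed vertex of $\Gamma$ and resume.

The outcome $\sigma$ consists of the revealed set $\mathcal R$ and its labels. If $n$ is the number of defects in $\Gamma^*$, then

$$
|\mathcal R|\le C|\Gamma^*|\le C'(|\Gamma|+n).
$$

The functions $\chi_\sigma=\prod_{i\in\mathcal R}\chi_{\ell_i}(m_i)$ satisfy $\sum_\sigma\chi_\sigma^2=1$. Hence

$$
\sum_\sigma\langle\chi_\sigma f,H\chi_\sigma f\rangle-\langle f,Hf\rangle
=\sum_{b,m}a_b(m)f(m)f(m+v)\sum_\sigma[\chi_\sigma(m+v)-\chi_\sigma(m)]^2 .
$$

Whether $i$ is revealed is decided before its label is read. Changing $m_i$ alone thus makes the last sum equal to $\Pr(i\in\mathcal R)$ times the sum in (10). Likewise, the probability that $\mathcal R$ meets $b$ is independent of $m_i$ and $m_j$. Changing the two coordinates in turn bounds the right side by $C\Delta^{5/4}\,\mathbb E|\mathcal R|$.

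It therefore suffices to prove that, for each $\sigma$ and each $\rho$ supported where $\chi_\sigma>0$,

$$
\mathcal E(\rho)-E_0\ge\tfrac13g\Delta\,n-o(\Delta)\,|\Gamma^*| . \tag{12}
$$

**2. Geometry.** The 5-neighborhood of $\Gamma^*$ is connected. It either lies in a disc or contains the two crossing lines. Replace vertices by their hexagonal cells, and consider a component of the complement. Its boundary curves are contractible, so each of them separates the torus. The component and its complement are both connected, so there is only one such curve.

The vertices of the component along this curve are at distance 6 from $\Gamma^*$. They are therefore ordered and have a single color, which we assign to the component. Components of different colors are at distance at least 6. Otherwise a shortest path between them would stay at distance between 1 and 11 from $\Gamma^*$, and would consist of ordered vertices.

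Let $V_\nu$ consist of the six faces around each vertex of color $\nu$ that lies in a component of color $\nu$. Let $D$ be the set of all remaining faces. Then $|D|\le C|\Gamma^*|$, all sites of $D$ are revealed, and $D$ contains at least $n/3$ unordered faces.

Call a face of $V_\nu$ a *rim face* if it shares a site with $D$. Its central vertex is at distance 6 or 7 from $\Gamma^*$, so it is ordered with color $\nu$ and is a star. In particular, the shared site is labeled C.

Let $V^\circ_\nu$ be the set of sites of $V_\nu$ not shared with $D$, and let $\rho_\nu$ be the marginal of $\rho$ on it. With $\beta=Y/(2\lambda)=O(\Delta)$, define

$$
\begin{aligned}
\mathcal F=\sum_\nu\Big[&\sum_{t\in V_\nu,\ \rm not\ rim}\langle\Phi_t\rangle+\sum_{b\subset V_\nu^\circ}I_b(\rho_\nu)\\
&+\sum_{t\in V_\nu,\ \rm rim}\big\langle\Phi_0+\tfrac\lambda2+Q(u_1,u_2)-\lambda\beta^2(u_1+u_2)^2\big\rangle\Big],\\
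\mathcal E_*=\mathcal F&+|D|\,(\Phi_0+\tfrac\lambda2+\Delta\omega_6).
\end{aligned}
$$

We bound $\mathcal E(\rho)$ from below and $E_0$ from above by $\mathcal E_*$.

**3. Lower bound.** Bonds inside $V_\nu^\circ$ are handled by (b). Any other $I_b$ not used below is dropped.

Consider a C site outside the sets $V_\nu^\circ$ that lies in two regular faces. Let $U$ be the sum of $u$ over its four neighbors, and put $w=u+\beta U$. The terms of (8) containing this site sum to $\lambda w^2-\lambda\beta^2U^2$. With $\varphi=e^{-w^2/2}$, (9) bounds each of its four bond energies below by $\frac\lambda4(1-\beta\eta)^2\langle1-w^2\rangle-o(1)$. The total is at least

$$
\lambda-\lambda\beta^2\langle U^2\rangle-C\Delta^2 .
$$

Assign $\lambda/2$ to each of the two faces. Write $U=U_1+U_2$, one term per face, taking the rim face first if there is one. Then

$$
U^2\le(1+\Delta^{7/8})U_1^2+(1+\Delta^{-7/8})U_2^2,\qquad |U_1|\le4K.
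$$

A rim face thus receives its term in $\mathcal F$ up to $C\Delta^{2+7/8}K^2=C\Delta^{9/8}$. A face of $D$ loses at most $C\Delta^{9/8}(u_1^2+u_2^2)$, which is a fraction $O(\Delta^{1/8})$ of $Q$.

The A–A bonds of the regular faces of $D$ form even cycles and paths, and the paths end at irregular faces. On each piece $G$ in (6), use (9) with

$$
\mathsf W=(1-C\Delta^{1/8})\,\mathsf A^{1/2}\mathsf O^{-1}\mathsf A^{1/2},
$$

the inverse being taken on the range of $\mathsf O$. Then

$$
\mathsf{WBW}\le(1-C\Delta^{1/8})\mathsf A,\qquad {\rm Tr}\,\mathsf{BW}=2(1-C\Delta^{1/8})E(G).
$$

So the bond energies and the remaining $Q$ terms of $G$ sum to at least $(1-C\Delta^{1/8})\Delta E(G)-o(1)$. A cycle of length six surrounds a star. By (6), each regular unordered face therefore contributes an extra $g\Delta$, apart from a loss $C\Delta$ per path.

On an irregular face, some $|u_i|$ exceeds $K$ relative to each of the three minimizers. Near a minimizer, (5) and (7) give

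$$
\Phi_t\ge\Phi_0+c\Delta K^2-1=\Phi_0+c\Delta^{-3/4}-1 .
$$

Away from the minimizers the excess is of order $S$. This gain pays for the face's own share $\frac\lambda2+\Delta(\omega_6+g)$ and for the paths ending there. It also pays for regular neighbors whose C site lies in this face. For those, the last two terms of (8) are at least $-C\Delta^2K^2$, so each loses at most $C$. Altogether,

$$
\mathcal E(\rho)\ge\mathcal E_*+\tfrac13g\Delta\,n-C\Delta^{9/8}|D| . \tag{13}
$$

**4. Upper bound.** Translate each $V_\nu$ by at most one lattice step so that its central vertices have color 0. The three sets remain disjoint and nonadjacent. The other $|D|$ faces split into groups of six around vertices of color 0. Fix $\varepsilon>0$ and build a trial distribution as follows.

- Use the translated marginals $\rho_\nu$ independently.
- Add independent noise to $u$ on the A sites of rim faces. Its density is the square of a smooth even function of compact support, and its variance is at most $\varepsilon$.
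- On each new hexagon $G$, draw $u$ independently with density $F^2$. Here $F$ is smooth, even and compactly supported, with $\langle F,h_GF\rangle\le6\omega_6+\varepsilon$.
- The remaining sites are of type C. Given the A sites, draw each $w=u+\beta U$ independently with density $F_0^2$. Here $F_0$ is smooth and compactly supported, with $\|F_0'\|^2+\|wF_0\|^2\le1+\Delta^2$.

Round each draw to the nearest allowed value. The noise and $F$ can be chosen from a finite list, independently of $\Delta$ and $\kappa$. By (b), rounding does not increase ${\rm Hel}$. Before rounding, ${\rm Hel}$ under a shift $x$ is at most $\|x\cdot\nabla F\|^2$, and similarly for the other densities.

By (b), the noise does not increase any $I_b(\rho_\nu)$. By (8), it raises the potential by at most $C\varepsilon\Delta$ per affected face. Each new hexagon contributes at most $\Delta(6\omega_6+\varepsilon)+C_\varepsilon\Delta^2$ through its $Q$ terms and A–A bonds.

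Now consider a bond joining a new C site to an A site. The A site has either received noise or been drawn from $F^2$. Thus (b) and (c) give

$$
I_b\le\tfrac12\Delta s_{\rm A}s_{\rm C}\Big[\frac{C_\varepsilon}{s_{\rm A}^2}+\|F_0'\|^2\Big(\frac{(1-\beta\eta)^2}{s_{\rm C}^2}+\frac{\beta^2}{s_{\rm A}^2}\Big)\Big]+o(1)
\le\frac\lambda4\|F_0'\|^2+C_\varepsilon\Delta^2 .
$$

A new C site therefore contributes at most $\lambda-\lambda\beta^2\langle U^2\rangle+C_\varepsilon\Delta^2$. If it lies in a rim face, $\langle U^2\rangle$ is at least the original $\langle(u_1+u_2)^2\rangle-o(1)$, because all the additions are independent and centered up to rounding.

Finally, by (c), conditioning the new C sites on the A sites adds $O(\Delta\beta^2)$ to each of $O(|D|)$ other bonds. The variational principle gives

$$
E_0\le\mathcal E_*+(C\varepsilon\Delta+C_\varepsilon\Delta^2)\,|D| .
$$

Since $\varepsilon$ is arbitrary, this and (13) prove (12). ∎

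## III. Order Parameters in the Exact Ground State

### A. Solid order

Fix $\theta>0$ and put $J=e^{\theta N_\Gamma}$. The ground state equation gives

$$
\langle J\psi,(H-E_0)J\psi\rangle=\sum_{b,m}a_b(m)\psi(m)\psi(m+v)\,[J(m+v)-J(m)]^2 .
$$

Only $O(|\Gamma|)$ bonds affect $N_\Gamma$, and each changes it by a bounded amount. The squared total variation distance is at most ${\rm Hel}$, so (10) bounds $a_b$ times the squared change by $C\Delta^{5/4}$. The right side is therefore at most $C_\theta\Delta^{5/4}|\Gamma|\,\|J\psi\|^2$.

Apply (11) to $f=J\psi/\|J\psi\|$. For small enough $\Delta$ we obtain $2\theta\langle N_\Gamma\rangle_{f^2}\le|\Gamma|$. Convexity of the logarithmic moment generating function then gives

$$
\log\langle e^{2\theta N_\Gamma}\rangle_{\psi^2}\le|\Gamma| .
$$

Now label sites deterministically: A or C wherever the corresponding $\chi$ is positive, and 0 elsewhere. A defect for this labeling is a defect for every random labeling. Hence, for connected $\Gamma$,

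$$
\Pr\nolimits_{\psi^2}(\text{every vertex of }\Gamma\text{ is a defect})\le e^{-(2\theta-1)|\Gamma|}. \tag{14}
$$

Take vertices $p\in t$ and $p'\in t'$. Unless they are ordered with the same color, there is a connected set of $l\ge1$ defects within distance $Cl$ of one of them. This set is one of the two vertices, a contour around one of them, or a contour winding around the torus. By (14), the probability is at most

$$
\sum_{l\ge1}Cl^2(Ce^{-2\theta})^l,
$$

which is arbitrarily small for large $\theta$. Outside this event, $M_t$ and $M_{t'}$ both equal $\frac13(z_{\rm C}-z_{\rm A})e^{2\pi{\rm i}\nu/3}+o(1)$ with the same $\nu$. Since $z_{\rm A}-z_{\rm C}\to2$ as $\Delta\to0$, the first bound in (2) follows. By Lemma 1, the second is a case of Theorem 2, which we prove next.

### B. Off-diagonal order

Fix any $(\Delta,h)$ as in Theorem 2. Constants may now depend on these parameters. The Appendix proves the following estimate.

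**Lemma 4.** *There are $R,\delta>0$ with the following property. Let $1_b$ indicate that $s<\delta$ at an endpoint of $b$. For any set $\mathcal B$ of bonds at mutual distances greater than $2R+10$, and any normalized $f\ge0$,*

$$
\langle f,(H-E_0)f\rangle\ge\sum_{b\in\mathcal B}\big[\delta S\langle1_b\rangle_{f^2}+I_b(f^2)-o(S)\big]. \tag{15}
$$

Taking $f=\psi$ gives $\langle1_b\rangle=o(1)$ and $I_b=o(S)$. Thus $\langle s_is_j\rangle\ge\delta^2-o(1)$ for all $i,j$. Define

$$
d(i,j)=\|\psi(\cdot+\delta_i-\delta_j)-\psi\| .
$$

The same two estimates give $d=o(1)$ for neighbors. Since $\alpha(m_i)=Ss_i+O(\sqrt S)$, (4) will follow if $d=o(1)$ uniformly over all pairs.

Two of the three families of straight Kagomé lines form a square grid, with two bonds per grid edge. The function $d$ satisfies the triangle inequality. It therefore suffices to treat grid points $i,j$ on one line, $2n$ grid steps apart, with $1\le n\le L/16$.

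#### 1. Histories

Expand $e^{-2T(H-E_0)}$, with $T$ large, in histories $X$ on $[-T,T]$. With respect to Lebesgue measure on the jump times, a history has weight

$$
w(X)=\psi(X(-T))\,\psi(X(T))\prod_{\rm jumps}a\;\exp\Big[-\int(H_{\rm diag}(X(t))-E_0)\,dt\Big].
$$

This defines a probability measure $\mu_0$. Define $\mu_\pm$ in the same way, but with an extra discontinuity $\pm(\delta_i-\delta_j)$ of weight one at time zero. Both have total mass $Z=1-\frac12d(i,j)^2\le1$. We must show that $Z\ge1-o(1)$.

Divide time into slabs of length $\tau$, with an endpoint at zero. Consider three kinds of *failure* of a bond in a slab:

1. It carries more than $c_2S$ jumps, where $c_2=\delta^2/16$.
2. It carries fewer than $c_1S$ jumps in a specified direction.
3. $1_b=1$ throughout the slab.

For suitable $\tau$ and $c_1$, any $l$ specified failures of one kind have mass at most $e^{-cSl}$ under each of the three measures. Here we assume that failures in the same slab are separated as in Lemma 4.

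To prove this, reweight the histories and use $\|e^{-\tau A}\|\le e^{-\tau\min{\rm spec}(A+A^{\rm T})/2}$ in each slab. The discontinuity at time zero is a contraction. The symmetrized generators below have nonpositive off-diagonal entries, so their minima are attained on vectors $f\ge0$.

For the first kind, double the weight of each jump on the chosen bonds. The bound per failure is $2^{-c_2S}e^{CS\tau}$, and we choose $\tau$ small.

For the second kind, halve the weight of jumps in the specified direction. This adds $\frac14[\langle a_b(m)+a_b(m-v)\rangle-I_b]$ to the quadratic form. By (15), the total is at least $c_3S$ per bond, for some $c_3>0$. The bound is $2^{c_1S}e^{-c_3S\tau}$, and we take $c_1=c_3\tau/2$.

For the third kind, subtract $\delta S1_b$ from $H$. By (15), the bound is $e^{-\delta S\tau+o(S)}$.

Grid points and slab endpoints form the *nodes* of a three-dimensional lattice, on which we use the maximum norm. We work in the box of half-width $4n$ about $(i,0)$.

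Call a node *suspect* if a bond within Kagomé distance 5 fails in an adjacent slab. From $l$ suspect nodes one can select at least $cl$ separated failures of one kind, in at most $C^l$ ways. So under each measure,

$$
\mu(\text{$l$ given nodes are all suspect})\le q^l,\qquad q=o(1). \tag{16}
$$

Call a node *good* if the following holds in both adjacent slabs. Every bond within Kagomé distance 3 has at most $c_2S$ jumps, has at least $c_1S/2$ jumps in each direction, and has $1-|z|\ge\delta^2/8$ at its endpoints. Other nodes are *bad*.

If no bond at a site fails, then $1-|z|\ge\delta^2/2-4c_2=\delta^2/4$ there. So a node that is not suspect is good. It remains good if the $m_i$ change by a bounded amount and boundedly many nearby jumps are removed.

#### 2. Moving a particle

By [8], there is a nearest-neighbor process on $\mathbb Z$ whose conditional probability of being at any given point $l$ steps later, given its past, is at most $Cl^{-\alpha_0}$, with $\alpha_0>\frac12$. Let $\xi_l\in\mathbb Z^2$ consist of two independent copies started at zero.

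Join the nodes $(l,\xi_{\min(l,2n-l)})$, for $0\le l\le2n$, using three steps each. The first coordinate runs along the line from $i$ to $j$. This gives a random path $\Pi$ from $(i,0)$ to $(j,0)$. For two independent copies,

$$
\mathcal O=\sum_{p\in\Pi,\,p'\in\Pi'}e^{-|p-p'|}\le C\sum_{l\le n}e^{-|\xi_l-\xi_l'|/3}.
$$

Given $\xi'$ and the past of $\xi$, the expected remainder of the last sum is at most $C\sum_ll^{-2\alpha_0}<\infty$. Hence $\mathbb E\,\mathcal O^l\le l!\,C^l$, and

$$
\mathbb E\,e^{\varepsilon\mathcal O}\to1\quad\text{as }\varepsilon\to0,\text{ uniformly in }n. \tag{17}
$$

Draw $X_0$ from $\mu_0$, and consider the $*$-connected clusters of bad nodes that meet $\Pi$. (Nodes are $*$-adjacent when their distance is one.) Abort if such a cluster, of size $l$, comes within distance $10l$ of an endpoint. By (16), this has probability $o(1)$.

Otherwise we use the theorem of Kesten, in Timár's form [12]. For a finite $*$-connected subset of $\mathbb Z^3$, its outside $*$-neighbors that can be reached from infinity by a nearest-neighbor path avoiding the subset form a nearest-neighbor connected set.

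We can therefore bypass each cluster, from the first entry of $\Pi$ to its last exit, along good nodes in the box. Erasing loops gives a self-avoiding good path $\gamma(\Pi,X_0)$. Fix the rule so that it depends only on $\Pi$ and the bad clusters meeting $\Pi$.

Modify the history along this path as follows.

- An upward or downward time step adds $+1$ or $-1$, respectively, to $m$ at that site during that slab.
- A spatial step consists of two bond steps $x\to y$ at a time $t$. For each, choose uniformly one of the jumps from $y$ to $x$ in the slab beginning at $t$. Remove it, and add $\delta_x-\delta_y$ between $t$ and the time of that jump.

The new discontinuities telescope to $\delta_i-\delta_j$ at time zero, and no $m_x$ changes by more than 5. Write the result as $X_+=X_0+\gamma$, where $\gamma$ includes the chosen jump times. Its law has mass $1-o(1)$ and density

$$
F(X_+)=\mathbb E_\Pi\sum_\gamma\int d\mathbf t\;\frac{w(X_0)}{w(X_+)}\,\frac{1[\gamma=\gamma(\Pi,X_0)]}{\mathcal N_\gamma(X_0)}
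$$

with respect to $\mu_+$. Here $\mathbf t$ lists the times of the removed jumps, and $\mathcal N_\gamma$ is the number of ways to choose them. By Cauchy–Schwarz,

$$
1-o(1)\le Z\int F^2\,d\mu_+ . \tag{18}
$$

#### 3. The second moment

In $F^2$ there are two paths, with $X_0=X_+-\gamma$ and $X_0'=X_+-\gamma'$. Put $X_-=X_+-\gamma-\gamma'$. This is an admissible history for $\mu_-$, because each path is far from saturation wherever it acts.

The reinserted jump times are almost surely distinct. Changing variables to $X_-$ turns their integrals into sums over distinct marked jumps of $X_-$. The summand is the product of the two indicators and

$$
\frac{w(X_0)\,w(X_0')}{w(X_+)\,w(X_-)}\cdot\frac1{\mathcal N_\gamma(X_0)\,\mathcal N_{\gamma'}(X_0')},\qquad X_0=X_-+\gamma',\quad X_0'=X_-+\gamma. \tag{19}
$$

Let $N$ count pairs of nodes, one on each path, at distance at most 3. All factors in the weight ratio cancel exactly except near such pairs. Near each pair there are three contributions:

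- The quadratic function $H_{\rm diag}$ contributes $1+O(1/S)$.
- Each of $O(S)$ retained jumps contributes $1+O(1/S^2)$, a mixed second difference of $\log\alpha$.
- Each of $O(1)$ marked jumps contributes $1+O(1/S)$.

Now sum the second factor of (19) over the marks. A directed bond and slab used by only one path gives 1. If both paths use it and $X_-$ has $l$ such jumps, it gives $l(l-1)/(l-1)^2=1+O(1/S)$. Each pair of node paths therefore contributes at most $e^{CN/S}$.

It remains to count these pairs, since each detour can be affected by the other path. Join suspect nodes of $X_-$ that are at distance at most 10. Let $\mathcal S$ and $\mathcal S'$ be the unions of the resulting clusters that come within distance 10 of $\Pi$ and $\Pi'$, respectively. Put $N_s=|\mathcal S\cap\mathcal S'|$.

Every bad node of $X_0$ or $X_0'$ is suspect in $X_-$. Hence $\gamma$ stays within distance 1 of $\Pi\cup\mathcal S$, and it is determined by which nodes of $\mathcal S$ are bad in $X_0$. The status of such a node can differ between $X_0$ and $X_-$ only within distance 3 of $\gamma'$. In that case the node also lies in $\mathcal S'$. The same holds with the paths exchanged.

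Thus, given $X_-,\Pi,\Pi'$, at most $4^{N_s}$ pairs of node paths occur, and each has $N\le C(\mathcal O+N_s)$. For large $S$,

$$
\int F^2d\mu_+\le\mathbb E_{\Pi,\Pi'}\;e^{C\mathcal O/S}\int5^{N_s}\,d\mu_- .
$$

Sum over the possible families of common clusters, using (16) and $Z\le1$. This gives

$$
\int5^{N_s}d\mu_-\le\exp\sum_{\mathcal K}(5q)^{|\mathcal K|}\le e^{o(1)\,\mathcal O},
$$

where $\mathcal K$ runs over sets that are connected by steps of length at most 10 and come within distance 10 of both paths. For the last inequality, note that at most $C^l$ such sets of size $l$ lie near a given $p\in\Pi$. They can reach $p'\in\Pi'$ only if $|p-p'|\le10(l+1)$.

By (17), $\int F^2d\mu_+\le1+o(1)$. Then (18) gives $Z\ge1-o(1)$. This proves Theorem 2 and completes the proof of Theorem 1. ∎

## IV. Conclusions and Open Questions

The Kagomé supersolid predicted by MAA exists in the exact ground state at small $\Delta$ and large finite $S$. Its solid order arises because the hexagon has the least zero-point energy per site among all loops. The proof compares it with every competing arrangement, periodic or not.

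Theorem 2 settles their question about transverse order at large spin. The flat mode at $h=0$ does not destroy that order on any sublattice.

Several questions remain open.

- The thresholds $\Delta_0$ and $S_0$ are not explicit. In view of [4], it would be interesting to find the smallest spin at which the supersolid appears.
- We have not proved solid order at $h=0$, where there is an additional continuous degeneracy, or at larger $\Delta$, where the loops interact strongly.
- We have used off-diagonal order as the criterion for superfluidity, and have not bounded the superfluid stiffness.
- The effect of nonzero temperature on the selection is untreated.

## Appendix: Proof of the Local Energy Estimate

We first prove a classical statement. There are $R,\delta>0$ such that, whenever $s<\delta$ at an endpoint of $b$, the energy $\sum_te$ can be lowered by $\delta$ through changes within distance $R$ of $b$.

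Suppose not. Compactness then gives a configuration on the infinite lattice that no finite change improves and that has $s_i=0$ at some site. If a neighbor had $s_j>0$, tilting spin $i$ would lower the energy to first order. Hence $s=0$ everywhere. By hypothesis, every triangle then exceeds $\min e$ by a fixed amount. Inserting a large patch of a classical ground state gains energy proportional to its area and costs only its perimeter. This is a contradiction.

Now let $\rho=f^2$ and $l=\lfloor\sqrt S\rfloor$. For each $b\in\mathcal B$, let $B$ be its $(R+1)$-neighborhood. Apply the following operations independently in each $B$.

1. Add independent uniform integers from $[-l,l]$ to the $m_i$, and truncate to $[-S,S]$.
2. Replace the values within distance $R$ of $b$ by a classical minimizer, given the outer layer.
3. Move each value to the nearest allowed point of $[-S+l,S-l]$.
4. Add fresh noise as in step 1.

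Call the resulting distribution $\rho'$. The outer layer moves by $O(\sqrt S)$. Since $e$ is uniformly continuous and $\Phi_t=Se+O(\sqrt S)$, the sum $\sum_t\langle\Phi_t\rangle$ decreases by at least $\delta S\langle1_b\rangle-o(S)$ for each $B$.

Because of the two noises, a unit shift of one input or output coordinate in $B$ changes the transition law by $O(1/l)$ in total variation, and hence in ${\rm Hel}$. There are three cases for a bond $b'$.

- If $b'$ lies inside $B$, then (b) gives $I_{b'}(\rho')=O(S/l)=o(S)$.
- If $b'$ leaves $B$, its amplitude changes by $o(S)$. Apply (c) with the input and output shifted together, and then sum out the input using (b). This gives $I_{b'}(\rho')\le I_{b'}(\rho)+o(S)$.
- For every other bond, (b) gives $I_{b'}(\rho')\le I_{b'}(\rho)$.

Therefore

$$
E_0\le\mathcal E(\rho')\le\mathcal E(\rho)-\sum_{b\in\mathcal B}\big[\delta S\langle1_b\rangle_\rho+I_b(\rho)-o(S)\big],
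$$

which is (15). ∎
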